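# Randomization beats the factor 2 in temperature-aware scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrobak, Dürr, Hurand and Robert proved that 2 is the optimal deterministic competitive ratio for scheduling unit jobs under a thermal threshold. They left open whether randomization helps. We show that it does: there is a $(2-\varepsilon)$-competitive randomized algorithm for an absolute constant $\varepsilon>0$. The result holds for all instances and every cooling factor at least 2. We also show that against an adaptive online adversary the optimal randomized ratio is exactly 2.

## 1. Problem and results

Time consists of slots $0,1,2,\dots$ A unit job $j$ has an integer release time $r_j$, an integer deadline $d_j$ and a heat $h_j\ge0$. It is revealed at time $r_j$ and may be run in one slot $t$ with $r_j\le t<d_j$. At most one job runs in each slot.

The temperature starts at 0. Running a job of heat $h$ changes it from $\tau$ to $(\tau+h)/\kappa$, where $\kappa$ is the cooling factor. An idle slot has heat 0. The temperature must never exceed 1, and the goal is to run as many jobs as possible.

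**Previous results.** Chrobak, Dürr, Hurand and Robert [1] introduced the problem with $\kappa=2$. They proved that a class of greedy algorithms is 2-competitive and that no deterministic algorithm does better. They named the randomized ratio as perhaps their most intriguing open problem. They remarked that their argument adapts to a randomized lower bound of $3/2$, but could not improve the upper bound 2.

Later work treats cooling factors below 2 [2], weighted jobs [3], other objectives on several processors [4], and offline instances with a common release time and deadline [5]. To my knowledge, 2 has remained the best upper bound for the problem of [1].

**Theorem 1.** There is an absolute constant $\varepsilon>0$ such that, for every $\kappa\ge2$, some randomized online algorithm satisfies
$$\mathrm{OPT}\le(2-\varepsilon)\,\mathbb E[\mathrm{ALG}]$$
on every fixed instance, that is, against an oblivious adversary.

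**Theorem 2.** For $\kappa\ge2$, no randomized algorithm has competitive ratio below 2 against an adaptive online adversary.

The constant $\varepsilon$ given by the proof is extremely small. Theorem 1 separates the randomized ratio from the deterministic one, but does not determine it.

**Outline.** We mix two algorithms. Algorithm $R$ is greedy except for rare random deviations. The deviations gain something unless the instance is locally very rigid. Algorithm $H$ simulates $R$, postpones a small random sample of its jobs, and spends the freed time on jobs that $R$ never runs. When $R$ gains little, rigidity lets $H$ recover almost all postponed jobs at almost no cost.

Several ingredients have precedents. Lemmas 1 and 2 distil the temperature comparison in the charging argument of [1]. Cutting time into blocks of $k$ greedy jobs comes from [6], and geometrically weighted alternatives to greedy resemble [7]. Step 2 in Section 6 uses the idea of the sampling lemma of [8].

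**Conventions.** Fix an instance and an optimal schedule $O$ with $n\ge1$ jobs. Let $o(j)$ be the slot of $j$ in $O$. We may assume that all heats are at most $\kappa$. Ties in heat are broken by order of arrival.

A heat $h$ *fits* at temperature $\tau$ if $\tau+h\le\kappa$. A job is *pending* if it is released, unexpired and not yet run. It is *admissible* if it is pending and its heat fits. *Greedy* runs the coolest admissible job whenever there is one.

Let $M$ be a sufficiently large absolute constant divisible by 4, and put
$$\alpha=M^{-3},\qquad g=M^7,\qquad P=M^8,\qquad k=M^{13},\qquad K=k^3 .$$
Constants in $O(\cdot)$ do not depend on $M$, $\kappa$ or the instance.

## 2. Facts about temperature

Lowering heats or the initial temperature preserves feasibility. Call $h$ *hot* if $h>\kappa-1$; other heats always fit. A hot job leaves a temperature above $1/\kappa$, whereas an idle slot leaves at most $1/\kappa$.

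The *length* $L(h)$ is the least integer $L\ge1$ with $\kappa^{1-L}\le\kappa-h$, and $L(\kappa)=\infty$. Thus $h$ always fits after $L(h)-1$ idle slots. For hot $h<\kappa$,
$$\kappa-h<\kappa^{2-L(h)}. \tag{1}$$
The temperature falls by at most a factor $\kappa$ per slot. So if a hot job runs in slot $t$ and a job of heat $h$ runs in slot $t'>t$, then
$$t'-t\ge\max\{1,L(h)-1\}\ge L(h)/2. \tag{2}$$

**Lemma 1 (repair).** Suppose a machine starts at any temperature at most 1 and copies a feasible schedule. It omits jobs that do not fit, and may omit others. Then at most one job fails to fit.

*Proof.* The first such job is hot. After that slot the machine is cooler than the copied schedule, and it stays so. ∎

**Lemma 2 (comparison).** Let $Y$ and $U$ be feasible schedules on an interval. Suppose that whenever $U$ runs a heat $h$, either $Y$ runs a job of heat at most $h$, or $Y$ is idle and $h$ does not fit for $Y$. Then $|U|\le|Y|+1$. If both start at temperature 0, then $|U|\le|Y|$.

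*Proof.* Let $\beta\in\{0,1\}$ indicate that $Y$ is hotter than $U$. It can increase only in a slot where $Y$ alone runs a job. In a slot where $U$ alone runs a job, that job is hot and $\beta$ falls from 1 to 0. Sum over the slots. ∎

**Lemma 3 (pace).** Fix $h<\kappa$. Let $N(T)$ be the largest number of jobs of heat $h$ that can run in $T$ slots from temperature 0. There is a *pace* $\pi\in[1/L(h),\,2/L(h)]$ with
$$\pi T\le N(T)\le\pi T+1\quad\text{for all }T.$$

*Proof.* The function $N$ is subadditive, and $N-1$ is superadditive by Lemma 1. Fekete's lemma gives $\inf N(T)/T=\sup (N(T)-1)/T$; call this value $\pi$. Its bounds follow from the definition of $L(h)$ and from (2). ∎

## 3. Moves and a potential

A *state* $s$ consists of a time $t$, a temperature, and the set of jobs already run. Let $S(s)$ be the set of jobs of $O$ that have not been run and have $o(j)\ge t$. Let $S^*(s)$ be a largest subset of $S(s)$ that can be run from state $s$ in the slots $o(j)$. Put $V(s)=|S^*(s)|$. By Lemma 1,
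$$|S(s)|-1\le V(s)\le|S(s)|. \tag{3}$$

The *gain* of a period is twice the number of jobs run in it, minus the decrease of $V$. Since $V$ starts at $n$ and ends at 0, an algorithm's total gain is $2\,\mathrm{ALG}-n$.

Imagine idling forever from $s$. A *candidate* is a job that would be admissible at some time, and the first such time is its *ready time*. Rank the candidates by ready time and then by heat.

The *move of rank $\ell$* idles until the $\ell$-th candidate is ready and then runs it. If there is no such candidate, it idles forever. Moves can be performed online, and Greedy is a sequence of moves of rank 1.

**Lemma 4.**

(a) During a move of rank $\ell$, any feasible schedule runs at most $\ell+1$ jobs that our machine had not run when the move began.

(b) Suppose $V(s)\ge1$, and let $m$ be the rank of the earliest job of $S^*(s)$. The move of rank $\ell$ has gain

- at least 0 if $\ell<m$, and at least 1 if in addition its job is outside $S^*(s)$;
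- at least 1 if $\ell=m$;
- at least $-\ell$ if $\ell>m$.

*Proof.* (a) By Lemma 1, all but one of these jobs form a feasible schedule from $s$. Each of them is then a candidate, ready no later than its slot. Those run before the last slot of the move have rank below $\ell$. The total is at most $1+(\ell-1)+1$.

(b) Let $b$ be the earliest job of $S^*=S^*(s)$. It is a candidate, ready by time $o(b)$.

Let $\ell<m$, and suppose the move runs $a$ in slot $t\le o(b)$. If $t=o(b)$, then $h_a\le h_b$, so $S^*\setminus\{a,b\}$ remains feasible. If $t<o(b)$, then all but one job of $S^*\setminus\{a\}$ remain feasible by Lemma 1.

If $\ell=m$, then $S^*\setminus\{b\}$ remains feasible, because running $b$ earlier does not raise the temperature after slot $o(b)$.

If $\ell>m$, then $S^*$ loses at most $\ell-1$ jobs before the last slot of the move and at most one in that slot. It may also lose the job that is run, and one job by Lemma 1. So the gain is at least $2-(\ell+2)$. If the move idles forever, then $V(s)<\ell$. ∎

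A *random move* has rank $\ell\in\{1,\dots,K\}$ with probability $p_\ell$ proportional to $(4K)^{-\ell}$. A *probe* is a sequence of $K$ independent random moves.

A state is *tight* if each move of rank at most $K$ runs a job and has gain 0. By Lemma 4(b), a tight state has the following property.

> **(T)** The first $K$ candidates belong to $S^*$ and are ready no later than the earliest slot of $S^*$. Moreover, $V>K$.

A state is *rigid* if every state reachable from it by fewer than $K$ moves of rank at most $K$ is tight. This includes the state itself. Put $\rho=p_K^K/2$.

**Lemma 5.** A probe always has nonnegative expected gain. From a non-rigid state that has a candidate, its expected gain is at least $\rho$.

*Proof.* Consider one random move. If $V\ge1$ and $m\le K$, its expected gain is at least $p_m-K\sum_{\ell>m}p_\ell\ge p_m/2$. If $V\ge1$ and $m>K$, all $K$ moves run a job and have nonnegative integer gain. If $V=0$, all gains are nonnegative, and running a job gains 2.

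So the expected gain of a random move is always nonnegative. It is at least $p_K/2$ in a non-tight state that has a candidate.

From a non-rigid state, take a shortest sequence of moves to a non-tight state. That state has a candidate: either it is the initial state, or its predecessor is tight and so it has $V>K-2$. The probe follows this sequence with probability at least $p_K^{K-1}$. ∎

## 4. The structure of rigid blocks

Algorithm $R$ will work in blocks. For a block starting in state $s$ at time $t_0$, we use the following notation.

- $t_1$ is the time at which $k$ moves of rank 1 from $s$ would end, possibly $\infty$. The jobs of these moves are the block's *greedy jobs*. By simulation, an online algorithm recognizes $t_1$ when it arrives.
- $B=\{j\in S(s):o(j)<t_1\}$. Lemma 4(a) bounds the non-greedy jobs of $B$ by $2k$, so $|B|\le3k$.
- The *stock* consists of the $5k$ coolest candidates released by time $t_0$, and $h$ is its largest heat. If there are fewer than $5k$ such candidates, or if $h=\kappa$, the block has *no stock*. The stock is known at time $t_0$.
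- If there is a stock, then $L=L(h)$, and $N$ and $\pi$ are given by Lemma 3 for $h$.
- A job $j\in B$ is *light* if $h_j<h$. Its *weight* is $w_j=(L-L(h_j)+1)/L$.

A block is *regular* if $s$ is rigid and at most $k^2$ jobs of $O$ are released in $(t_0,t_1)$. This depends only on $s$ and the instance. The algorithms never need to test it.

**Lemma 6.** A regular block has a stock, satisfies $t_1\le t_0+kL$, and has the following properties.

(a) At least $2k$ stock jobs have deadline greater than $t_1$. All greedy jobs have heat at most $h$.

(b) In each interval $I\subseteq[t_0,t_1)$, the number of jobs run by Greedy is within 5 of $\pi|I|$. So is the number of slots $o(j)$ with $j\in B$.

(c) All greedy jobs belong to $O$, and all but at most five have $o(j)\ge t_1$.

(d) All but $O(1)$ light jobs satisfy $d_j\le o(j)+2L\le t_1$.

*Proof.* Consider $i<K$ moves of rank at most $K$ from $s$, running a set $J$ and ending at a time $u\le t_1$. By rigidity and (T), we have $J\subseteq S(s)$, and $V$ falls by exactly $2i$. Hence (3) gives
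$$i-1\le\big|\{j\in B\setminus J:o(j)<u\}\big|\le i+1. \tag{4}$$

Call a state reached in this way *early* if its $K$-th candidate is ready before $t_1$. Applying (4) to Greedy gives $|B|\ge k-1$. So $s$ itself is early, by (3) and (T).

In an early state, the first $K$ candidates belong to $O$, so at least $K-k^2$ of them were released by $t_0$. These were also candidates in $s$, because idling gives the lowest possible temperatures.

In $s$, the candidates released by $t_0$ are ranked in order of heat. Thus the $5k+1$ coolest of them exist and belong to $S(s)$. Since $O$ contains at most one job of heat $\kappa$, the block has a stock. Since $K>k^2+8k$, we also obtain the following.

> **(E)** In an early state, one of the first $K$ candidates was released by $t_0$ and lies neither in the stock nor in $B$. Its heat is at least $h$.

*Proof of (a).* At least $2k$ stock jobs lie in $S(s)\setminus B$, so their deadlines exceed $t_1$. One of them is not a greedy job, and it stays pending for Greedy throughout $[t_0,t_1)$. Hence Greedy uses only heats at most $h$ and never idles for $L$ consecutive slots there. This also gives $t_1\le t_0+kL$.

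*Proof of (b).* For $T\le t_1-t_0$, let $G(T)$ and $B(T)$ be the two counts in $[t_0,t_0+T)$. Because a job of heat at most $h$ is always pending, Lemma 2 gives $G(T)\ge N(T)-1$. By (4), $G(T)\le B(T)+1$.

To bound $B(T)$, start from $s$ and repeatedly run a job given by (E), for as long as the state is early. By (4), this stops after at most $3k+1$ moves.

Let $i$ of these jobs be run before $t_0+T$. Their heats are at least $h$, so $i\le N(T)$. After these $i$ moves, the $K$-th candidate is not ready before $t_0+T$. By (T) and (3), at most one job of the current set $S$ has its slot before $t_0+T$. With (4), this gives $B(T)\le i+2$. Altogether,
$$\pi T-1\le G(T)\le B(T)+1\le\pi T+4. \tag{5}$$
Taking differences proves (b).

*Proof of (c).* The greedy jobs lie in $S(s)$. By (5), $|B|\le k+4$. By (4), at least $k-1$ jobs of $B$ are not greedy jobs. So at most five greedy jobs lie in $B$.

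*Proof of (d).* By (b) and (c), it suffices to consider a light job $j$ that is not a greedy job and has $o(j)+2L\le t_1$. Suppose $d_j>o(j)+2L$.

Greedy runs a job in some slot of $[o(j),o(j)+L)$. In the state just after that slot, $j$ is a released candidate, ready before $o(j)+2L$, and $j\notin S$. By (T), its rank exceeds $K$, so this state is early. Then (E) gives a strictly hotter candidate ranked before $j$. This is impossible, since $j$ is already released and fits whenever that candidate does. ∎

## 5. Algorithm R

Put $\theta=K^{-3}$ and $\eta=\theta\rho/K$. At the start of each block, $R$ independently chooses one of three modes. The next block begins when the mode ends, and the last block is infinite.

- **Probe**, with probability $\theta$: perform a probe.
- **Shift**, with probability $\eta$: use the rule below until time $t_1$.
- **Plain**, otherwise: run Greedy until time $t_1$.

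**The shift rule.** If there is no stock, idle. Otherwise, take Greedy's schedule for an unlimited supply of heat $h$, started at time $t_0$ from temperature 1. Delay it by a uniformly random $\sigma\in\{0,\dots,L-1\}$, and call the result the *pattern*. Consecutive pattern slots are between $\max\{1,L-1\}$ and $L$ apart.

Divide the time from $t_0$ into *cells*, each ending with a pattern slot. Run at most one job in each cell:

1. At the first slot $t$ of the cell in which some admissible job has heat at most $h$ and deadline at most $t+2L$, run such a job. This is a *catch*.
2. If no catch occurs, use the last slot of the cell for a pending stock job with the latest deadline, if there is one.

By induction, $R$ is no hotter than the pattern at the start of each cell. So the job in rule 2 fits.

**Lemma 7.** A shift always has gain at least $-3k-1$. In a regular block, its expected gain is at least $\frac1{16}\sum_{j\text{ light}}w_j-O(1)$.

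*Proof.* Suppose the shift runs $a$ jobs, of which $a'$ have deadline at most $t_1$. The set $S$ loses $B$ and at most $a-a'$ other jobs. By (3),
$$\text{gain}\ge a+a'-|B|-1.$$
This proves the first claim.

Now let the block be regular. By (5), at most $k+3$ cells meet it. By Lemma 6(a), rule 2 therefore always finds a job, and that job has deadline greater than $t_1$. Lemmas 2, 3 and 6(b) give $a\ge\pi(t_1-t_0)-3\ge|B|-O(1)$.

Let $c$ be the number of catches. Only $O(1)$ of them occur in the last $2L$ slots, so $a'\ge c-O(1)$. Thus the gain is at least $c-O(1)$.

Consider the light jobs that satisfy Lemma 6(d) and have $o(j)\ge t_0+2L$. This excludes $O(1)$ jobs, each of weight at most 1. Put
$$z_j=\max\{1,L-L(h_j)\}\ge Lw_j/2.$$
Call $j$ *lucky* if $o(j)+z$ is a pattern slot for some $0\le z<z_j$. Each such $z$ is realized by some value of $\sigma$. No value of $\sigma$ realizes two of them, because pattern slots are at least $z_j$ apart. Hence $j$ is lucky with probability at least $w_j/2$.

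Suppose $j$ is lucky and $R$ has idled in the current cell before slot $o(j)$. Its temperature is then at most $\kappa^z(\kappa-h)$. If $z=0$, then $h_j$ fits. If $z\ge1$, then (1) bounds the temperature by
$$\kappa^{z+2-L}\le\kappa^{1-L(h_j)}\le\kappa-h_j,$$
so $h_j$ fits again.

Rule 2 never runs $j$, because $d_j\le t_1$. So each lucky job either is caught itself or has $o(j)$ in a cell with a catch. That cell is not the first, so it has length at most $L$ and contains at most seven slots of $B$. There are therefore at most $8c$ lucky jobs. Taking expectations finishes the proof. ∎

Let $X$ be the number of blocks whose initial state is non-rigid and has a candidate. Let $W$ be the total weight of the light jobs of all regular blocks. Define
$$D=\mathbb E[kX+W].$$

**Proposition 8.** If $n\le K$, then $\mathbb E|R|\ge n/2+\eta n/8$. If $n>K$, then for an absolute constant $C_1$,
$$\mathbb E|R|\ge\frac n2+\frac\eta{32}\Big(D-\frac{C_1n}{k}\Big).$$

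*Proof.* Given its initial state, a block is plain with probability at least $1/2$. Plain blocks occupy disjoint intervals $[t_0,t_1)$, and each finite one runs $k$ jobs. Therefore
$$\mathbb E[\#\text{blocks}]\le2(n/k+1),\qquad \mathbb E[\#\text{rigid, non-regular blocks}]\le2n/k^2. \tag{6}$$

A block that starts with no candidate is the last one and has gain 0. Plain blocks have nonnegative gain by Lemma 4. Summing the conditional expected gains from Lemmas 5 and 7 gives
$$
\begin{aligned}
2\,\mathbb E|R|-n&\ge\theta\rho\,\mathbb EX+\eta\Big(\tfrac1{16}\mathbb EW-(3k+1)\,\mathbb EX-O(n/k+1)\Big)\\
&\ge\eta\Big(\tfrac K2\,\mathbb EX+\tfrac1{16}\mathbb EW-O(n/k+1)\Big).
\end{aligned}
$$
This proves the case $n>K$. If $n\le K$, the initial state is not tight by (T), so $X\ge1$. The last line is then at least $\eta K/4$. ∎

## 6. Algorithm H

### Definition

Algorithm $H$ simulates $R$ and uses its blocks. It also *samples* each job independently with probability $\alpha$; let $Z$ be the sample. A job is *old* in a block if $R$ ran it before that block began.

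$H$ maintains three virtual components. They use fresh random bits and do not depend on what $H$ actually runs.

**The scout.** Two machines $Q_1,Q_2$ share one pool of jobs. In each slot, first $Q_1$ and then $Q_2$ runs its coolest admissible job among those run by neither. The scout $Q$ is one of the two, chosen uniformly at the start.

**The sweeper.** An old job $j$ is *exposed* in slot $t$ if the current block has no stock, or $L(h_j)\le L/M$, or $t\ge t_0+kL$. The sweeper $Y$ is a machine that runs, in every slot, its coolest admissible job among the sampled exposed jobs.

**The frames.** In a block with a stock, put $F=PL$ and choose $\omega\in\{0,\dots,F-1\}$ uniformly. Starting at $t_0+\omega$, divide time into *frames* of length $F$. Stop at the end of the block or at $t_0+kL$, whichever is earlier, so the last frame may be cut short. The first $(1-\alpha/4)F$ slots of a frame are its *work part*, and the rest is its *excursion*.

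Put $q=\lfloor(1-\alpha/2)N(F)\rfloor$. A *template* is a sequence of $(1-\alpha/4)F$ heats, feasible from temperature 0, consisting of

- $q$ *main slots* of heat $h$,
- $g$ *extra slots* of a common heat $x\ge0$, and
- idle slots.

Choose a template with the largest $x$; the maximum is attained by compactness. If no template exists, omit the extra slots and set $x=-1$. The main slots alone can be placed, by Lemma 3.

Each work part uses this template and fills it as follows.

- The main slots receive as many as possible of the unsampled jobs that $R$ ran in the preceding frame of the block. Only jobs with heat at most $h$ and deadline no earlier than the nominal end of the current frame are used.
- Each extra slot, when reached, receives the coolest sampled, old, unexpired job of heat at most $x$ that has not been placed in an extra slot before, if there is one.

**The actual schedule.** If some sampled exposed job is pending for $Y$, then $H$ copies $Y$ in the current slot. Otherwise it copies the filled template in a work part, copies $Q$ in an excursion, and idles outside frames. It omits any job that it has already run or that does not fit. Thus $H$ is feasible and online.

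**Proposition 9.** If $n>K$, then for an absolute constant $C_2\ge1$,
$$\mathbb E|H|\ge\frac n2+\frac{\alpha n}{50}-C_2MD.$$

### Proof of Proposition 9

A block is *good* if it is regular and plain, and *bad* otherwise. A *full frame* is a frame of a good block that is not cut short. There are at most $n/k$ good blocks and at most $n/P$ full frames. Note that $P\le\pi F\le2P$.

Call a quantity *negligible* if its expectation is $O(MD+n/M^4)$. By (6), the expected number of bad blocks is at most $\mathbb EX+O(n/k^2)$. So the following amounts are negligible in total:

- $O(Mk)$ per bad block;
- $O(K^2)$ per probe block;
- $O(MP)$ per good block;
- $O(\sqrt P)$ per full frame.

Call a job *fresh* if $R$ never runs it. By Lemma 4(a), the jobs of $R$ and the fresh jobs of $Q$ number $O(k)$ in any plain or shift block. For a shift block, apply the lemma to the simulated greedy moves. In a probe block they number $O(K^2)$. So their number in bad blocks is negligible.

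In a good block, an interval of length $F$ meets $O(P)$ greedy moves. It therefore contains $O(P)$ fresh jobs of $Q$.

We count three disjoint sets:

- $H_1$: the jobs placed in main slots of full frames;
- $H_2$: the jobs run by $Y$ or placed in extra slots;
- $H_3$: the fresh jobs run by $Q$ in excursions of full frames.

Write $a\gtrsim b$ for $a\ge b-O(MD+n/M^4)$.

#### Step 1: $\mathbb E|H_1|\gtrsim(1-\alpha)\,\mathbb E|R|$

Condition on the run of $R$ and on the offsets $\omega$. In a good block, all but $O(P)$ jobs of $R$ lie in a full frame that is followed by another full frame. By Lemma 6(a) and (c), all but five of these satisfy the heat and deadline conditions for a main slot.

A full frame contains at most $\pi F+5$ jobs of $R$. The number of unsampled ones has mean at most $q+6$ and variance $O(P)$. Its expected excess over $q$ is thus $O(\sqrt P)$. All these losses are negligible.

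#### Step 2: $\mathbb E|H_2|\gtrsim\alpha\,\mathbb E|R|$

Keep the same conditioning. Let $A$ be the set of jobs that $R$ runs in a good block and that $O$ runs after that block. By Lemma 6(c), $|R|-|A|$ is negligible.

Each $j\in A$ is old in the block containing $o(j)$. Let $A_1$ consist of the jobs of $A$ that are exposed in slot $o(j)$, and put $A_2=A\setminus A_1$. These sets do not depend on $Z$. In this step, a job *lies in* the block or frame containing $o(j)$.

A job of $A_2$ lies in a block with a stock, and it satisfies $o(j)<t_0+kL$ and $L(h_j)>L/M$. The slots of such jobs in one block are at least $L/(2M)$ apart. This is trivial if $L<M$ and follows from (2) otherwise. Consequently,
$$A_2\text{ has at most }3Mk\text{ jobs in a block, and at most }3MP\text{ in any }F\text{ consecutive slots of it.} \tag{7}$$

Put $\delta=\alpha/24$. Call a full frame *cheap* if the light jobs lying in it have total weight at most $\delta P$.

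**Claim.** A cheap frame contains fewer than $2g$ jobs of $A_2$ with heat greater than $x$.

*Proof.* Suppose it contains $2g$ such jobs, and let $x'>x$ be their least heat. They are old, so they are not in $B$. Restrict $O$ to these jobs and to the jobs of $B$ in the frame. Modify this schedule as follows.

1. Lower the heats of the $2g$ chosen jobs to $x'$, and those of the non-light jobs of $B$ to $h$.
2. Replace each light job that is not hot by an idle slot. Each such job has weight 1, so there are at most $\delta P$ of them.
3. For each hot light job $j$, insert $L-L(h_j)+1$ idle slots just before it and one just after it. Raise its heat to $h$.

The third operation preserves feasibility. By (1), the temperature before the modified job is at most $\kappa^{1-L}\le\kappa-h$. After the next idle slot it is at most $1/\kappa$, which is below the temperature originally left by $j$. In total, at most $2L\sum w_j\le2\delta F$ slots are inserted.

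The resulting sequence has length between $F$ and $(1+2\delta)F$. By Lemma 6(b), it retains at least $(1-\delta)\pi F-5$ jobs of $B$, all now of heat $h$.

Its prefix and suffix of length $(1-\alpha/4)F$ together cover it, so one of them contains at least $g$ chosen jobs. By Lemma 3, the part outside this prefix or suffix contains at most $(\alpha/4+2\delta)\pi F+1$ jobs of heat $h$. So the prefix or suffix contains at least
$$(1-3\alpha/8)\pi F-6\ \ge\ (1-\alpha/2)\pi F+1\ \ge\ q$$
jobs of $B$. Here we used $\alpha\pi F\ge M^5$. Deleting surplus jobs gives a template with extra heat $x'>x$, a contradiction. ∎

Let $A_3$ consist of the jobs of $A_2$ that have heat at most $x$ and lie in a full frame other than the first of their block. There are at most $W/(\delta P)$ full frames that are not cheap. By (7) and the Claim,
$$|A_2\setminus A_3|\le3Mk\cdot\#\text{bad blocks}+\frac{9MPn}{k}+\frac{3MW}{\delta}+\frac{2gn}{P}.$$
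Hence $\alpha|A_2\setminus A_3|$ is negligible.

Assign the jobs of $A_1$ to the sweeper, and those of $A_3$ to the process that fills extra slots. Call $j\in A_1\cup A_3$ *blocked* if its process, run with the sample $Z\cup\{j\}$, never selects $j$.

This event is independent of whether $j\in Z$. Also, if $j$ is blocked, its process makes identical selections on $Z\cup\{j\}$ and on $Z$. We use the latter fact to count the blocked jobs for a fixed $Z$.

- Let $j\in A_1$ be blocked. In slot $o(j)$, either $Y$ runs a job no hotter than $j$, or $Y$ is idle and $j$ does not fit. Apply Lemma 2 to $O$ restricted to these jobs. Their number is at most $|Y|\le|Z\cap R|$.
- Let $j\in A_3$ be blocked. Then all $g$ extra slots of the preceding frame are filled, since $j$ could have used any of them. At most $|Z\cap R|/g$ frames have $g$ filled extra slots. By (7), at most $3MP|Z\cap R|/g=3M^2|Z\cap R|$ jobs of $A_3$ are blocked.

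The expected number of blocked jobs is therefore $O(M^2\alpha n)$. Every sampled, unblocked job of $A_1\cup A_3$ belongs to $H_2$. By independence,
$$\mathbb E|H_2|\ge\alpha\,\mathbb E|A_1\cup A_3|-O(M^2\alpha^2n).$$
Since $M^2\alpha^2=M^{-4}$, this completes Step 2.

#### Step 3: $\mathbb E|H_3|\gtrsim\frac\alpha4\big(\frac n3-\frac12\mathbb E|R|\big)$

By Lemma 2, the number of jobs of $O$ run by neither scout machine is at most $\min\{|Q_1|,|Q_2|\}$. So $|Q_1|+|Q_2|\ge2n/3$. The two machines run disjoint sets of jobs. Hence $Q$ runs at least $n/3-\frac12\mathbb E|R|$ fresh jobs in expectation.

The fresh jobs in bad blocks, or in the first or last $F$ slots of a good block, are negligible. Every other slot lies in an excursion of a full frame with probability exactly $\alpha/4$ over the choice of $\omega$.

#### Step 4: $\mathbb E|H|\gtrsim\mathbb E\big[|H_1|+|H_2|+|H_3|\big]$

A job of these sets can be missing from $H$ for only two reasons. Either it did not fit, or its slot was overridden because $H$ was copying $Y$.

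Within a block, the exposed set changes at most once, and all its jobs are already released. So $H$ copies $Y$ during at most two intervals per block. By Lemma 1, it misses at most two jobs of $Y$ per block.

Extra slots outside full frames number at most $k$ per bad block and at most $P$ per good block. Their jobs are negligible.

In a good block, the exposed set is constant, so $H$ copies $Y$ during an initial interval. If this interval is nonempty, some sampled exposed job of length at most $L/M$ is pending for $Y$ throughout it. If $Y$ runs $y$ jobs in the block, the interval thus has length at most $(y+1)L/M$. It meets at most $1+(y+1)/(MP)$ frames.

Each of these frames holds $O(P)$ jobs in main slots, extra slots, or as fresh excursion jobs. Discarding all of them loses $O(P+y/M)$ jobs. This is negligible in total, because $\mathbb E|Y|\le\alpha n$.

In every other full frame, Lemma 1 shows that at most one job of the work part and one of the excursion fail to fit. This too is negligible.

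#### Summing up

The four steps give
$$\mathbb E|H|\gtrsim\Big(1-\frac\alpha8\Big)\mathbb E|R|+\frac{\alpha n}{12}.$$
Proposition 8 implies $\mathbb E|R|\ge n/2-O(n/k)$. Therefore
$$\mathbb E|H|\ge\frac n2+\frac{\alpha n}{48}-O\Big(MD+\frac n{M^4}\Big).$$
Since $\alpha=M^{-3}$ and $M$ is large, Proposition 9 follows. ∎

## 7. Proof of Theorem 1

Run $H$ with probability $\lambda=\eta/(64C_2M)$, and run $R$ otherwise.

Suppose $n>K$. In the mixture of Propositions 8 and 9, the coefficient of $D$ is $(1-\lambda)\eta/32-\eta/64\ge0$. Hence, for large $M$,
$$\mathbb E[\mathrm{ALG}]-\frac n2\ \ge\ \eta n\Big(\frac1{3200\,C_2M^4}-\frac{C_1}{32M^{13}}\Big)\ \ge\ \frac{\eta n}{M^5}.$$

Suppose $n\le K$. Then Proposition 8 gives
$$\mathbb E[\mathrm{ALG}]\ge(1-\lambda)\Big(\frac n2+\frac{\eta n}8\Big)\ge\frac n2+\frac{\eta n}{16}.$$

In both cases $\mathbb E[\mathrm{ALG}]\ge(\frac12+\eta M^{-5})\,n$. Since $\eta M^{-5}$ is a positive absolute constant, the theorem follows. ∎

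## 8. Proof of Theorem 2

An adaptive online adversary sees the algorithm's past actions, but must build its own schedule online.

Fix a large integer $T$ and a number $\xi$ with $(\kappa-1)/\kappa^2<\xi<(\kappa-1)/\kappa$. At time 0, release a job $a$ with heat $\kappa-1$ and deadline $T+2$. This job always fits.

If the algorithm runs $a$ in slot $t$, release a job $b$ at time $t+1$ with deadline $t+2$ and heat $\kappa-\xi$. The algorithm is too hot to run $b$.

The adversary privately chooses $u\in\{0,\dots,T-1\}$ uniformly. If $t<u$, it runs $b$ and then $a$. Otherwise it runs $a$ in slot $u$. If $t>u$, its temperature at time $t+1$ is at most $(\kappa-1)/\kappa^2$, so it also runs $b$.

Thus, whenever the algorithm runs a job, the adversary runs two unless $t=u$. The input does not depend on $u$, so
$$\mathbb E[\mathrm{ADV}]\ge(2-1/T)\,\mathbb E[\mathrm{ALG}].$$

The adversary always runs at least one job. Repeat the construction, with pauses that bring the residual temperature below $\xi-(\kappa-1)/\kappa^2$. This rules out any additive constant. By averaging, the adversary's random choices can be fixed. Letting $T\to\infty$ proves the theorem. ∎

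## References

1. M. Chrobak, C. Dürr, M. Hurand, J. Robert. Algorithms for temperature-aware task scheduling in microprocessor systems. AAIM 2008; arXiv:0801.4238.
2. M. Birks, S. P. Y. Fung. Temperature aware online scheduling with a low cooling factor. TAMC 2010.
3. M. Birks, D. Cole, S. P. Y. Fung, H. Xue. Online algorithms for maximizing weighted throughput of unit jobs with temperature constraints. *Journal of Combinatorial Optimization*, 2013.
4. E. Bampis, D. Letsios, G. Lucarelli, E. Markakis, I. Milis. On multiprocessor temperature-aware scheduling problems. *Journal of Scheduling* 16(5):529–538, 2013.
5. C. Dürr, I. Milis, J. Robert, G. Zois. Approximating the throughput by coolest first scheduling. WAOA 2012.
6. J. Chuzhoy, R. Ostrovsky, Y. Rabani. Approximation algorithms for the job interval selection problem and related scheduling problems. FOCS 2001.
7. N. Buchbinder, D. Segev, Y. Tkach. Online algorithms for maximum cardinality matching with edge arrivals. ESA 2017.
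8. B. Gärtner, E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete & Computational Geometry*, 2001.
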